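\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\renewcommand{\Pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Bin}{\operatorname{Bin}}

\title{Rainbow Matchings and Hamilton Cycles in Random Graphs:\\ A Short Proof by Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choose $m$ random edges of the complete $k$-partite, $k$-uniform hypergraph with parts of size $n$, and color them at random with $n$ colors. Bal and Frieze proved that if $m\ge Kn\log n$, with $K$ large, then w.h.p.\ there is a rainbow perfect matching. We give a short, self-contained proof. It uses neither the Johansson--Kahn--Vu method nor the spread lemma, and its main step is one application of Jensen's inequality to a binomial random variable. The same proof gives a rainbow Hamilton cycle in a randomly $n$-colored $G_{n,m}$, for $m\ge Kn\log n$ and $n$ of either parity.
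\end{abstract}

\section{Introduction}

A set of colored edges is {\em rainbow} if no color occurs on two of them. This paper is about spanning rainbow structures in random graphs and hypergraphs, when there are no colors to spare.

Fix $k\ge2$, and let $K_{n,k}$ be the complete $k$-partite, $k$-uniform hypergraph with parts $U_1,\ldots,U_k$ of size $n$. To form $HP^{(n)}_{n,m,k}$, take a uniformly random set of $m$ of its $n^k$ edges and give them independent uniform colors from $[n]$. Our aim is a simple proof of the main theorem of Bal and Frieze \cite{BF}.

\begin{theorem}\label{th1}
Let $K=24\cdot 9^k$. If $m\ge Kn\log n$, then $HP^{(n)}_{n,m,k}$ has a rainbow perfect matching with probability tending to $1$ as $n\to\infty$.
\end{theorem}

Fewer colors cannot suffice, and order $n\log n$ edges are needed to avoid isolated vertices. As in \cite{BF}, the constant $K$ depends on $k$, and we have not tried to optimize it.

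Let $G^{(n)}_{n,m}$ be the random graph $G_{n,m}$, colored in the same way. Our argument also proves the second theorem of \cite{BF}, in the stronger form due to Ferber \cite{Fe}.

\begin{theorem}\label{th2}
There is a constant $K$ such that if $m\ge Kn\log n$, then $G^{(n)}_{n,m}$ has a rainbow Hamilton cycle with probability tending to $1$ as $n\to\infty$.
\end{theorem}

Bal and Frieze proved Theorem \ref{th1} by adapting the entropy and martingale argument of Johansson, Kahn and Vu \cite{JKV}. They combined it with a theorem of Janson and Wormald \cite{JW} to get Theorem \ref{th2} for even $n$, and Ferber \cite{Fe} dealt with odd $n$. For sharper results when $(1+o(1))n$ colors are allowed, see Frieze and Loh \cite{FL} and Ferber and Krivelevich \cite{FK}.

Both theorems now follow from the general results on rainbow thresholds of Bell, Frieze and Marbach \cite{BFM} and of Han and Yuan \cite{HY}. The simplest earlier route known to us is that of \cite{HY}. One checks that the family of rainbow matchings is ``spread'', applies the spread lemma of Frankston, Kahn, Narayanan and Park \cite{FKNP}, and finishes with a coupling of McDiarmid \cite{McD}. The difficulty then lies in the spread lemma. That lemma grew out of the work of Alweiss, Lovett, Wu and Zhang \cite{ALWZ} and has several proofs, among them those of Rao \cite{Rao} and of Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}. It also follows from the Park--Pham theorem \cite{PP}, of which Tran and Vu \cite{TV} gave a short proof. We need none of these results. The only one we quote is the Chernoff bound.

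\section{Outline of the paper}

We start with an arbitrary rainbow perfect matching of the complete hypergraph, whose edges we regard as borrowed. In each round we draw a constant number of random colored edges at every vertex of $U_1$. We then move to a uniformly random rainbow perfect matching made from the current matching and the new edges. Lemma \ref{one} says that each current edge is replaced with probability at least $1/2$. So after $O(\log n)$ rounds no borrowed edge is left (Lemma \ref{many}). This process may draw an edge twice, with different colors, and Lemma \ref{distinct} shows that distinct edges do at least as well.

The use of logarithmically many rounds comes from \cite{ALWZ,FKNP}. The closest earlier argument is that of \cite{MNSZ}, where a planted set is resampled from its union with a random set; this is a form of the planting trick of Achlioptas and Coja-Oghlan \cite{AC}. Lemma \ref{distinct} is a version, for a fixed number of edges, of McDiarmid's argument \cite{McD} as used in \cite{Fe,FK,HY}.

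Proofs of the spread lemma have two main tasks. They must bound the overlap between the old set and the new one, by a counting, coding or truncated second moment argument. They must also pass, after each round, to a new family of leftover fragments and carry their hypothesis over to it. Our contribution is to remove both tasks by symmetry.
\begin{itemize}
\item We write the edges in an array, with the current matching as first column. In a fully random array the overlap of the chosen matching with the first column is {\em exactly binomial}, because the rows can be shuffled. Requiring the first column to be a matching costs only a factor $e^{O(n)}$ in probability. So there are no overlaps to count.
\item All edges of all rainbow perfect matchings look alike. A bound on the average overlap is therefore a bound for each single edge, and the same bound serves in every round. So there are no fragments to track.
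\end{itemize}
The price is generality: unlike the spread lemma, the argument needs a symmetric family.

Section \ref{complete} records the properties of rainbow perfect matchings that we use, and Section \ref{main} proves Theorem \ref{th1}. Section \ref{Ham} checks the same properties for Hamilton cycles. Logarithms are natural unless a base is shown.

\section{The rainbow perfect matchings of $K_{n,k}$}\label{complete}

Let $E=U_1\times\cdots\times U_k$ be the edge set of $K_{n,k}$ and let $C=[n]$ be the set of colors, so that $X=E\times C$ is the set of all colored edges. Identify $U_1$ with $[n]$, and let the {\em class} $X_v$ consist of the colored edges through $v\in U_1$. The classes $X_1,\ldots,X_n$ partition $X$ into sets of equal size. Let $\cF$ be the family of all rainbow perfect matchings, viewed as subsets of $X$.

\begin{lemma}\label{props}
The family $\cF$ has the following properties.
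\begin{enumerate}
\item[(a)] Each member has exactly one element in each class, and uses no edge of $E$ twice.
\item[(b)] $|\cF|\ge 3^{-kn}|X_1|\cdots|X_n|$.
\item[(c)] For any $M,M'\in\cF$ and $v,v'\in[n]$, some permutation of $X$ maps classes onto classes, $\cF$ onto $\cF$, $M$ onto $M'$ and $X_v$ onto $X_{v'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. For (b), note that $|\cF|=(n!)^k$, $|X_v|=n^k$ and $n!\ge(n/3)^n$. For (c), list the edges of $M$ and of $M'$, beginning with those through $v$ and $v'$ respectively. Permute each $U_j$, and the colors, so that the $i$th colored edge of $M$ becomes the $i$th colored edge of $M'$ for every $i$.
\end{proof}

We use the Chernoff bound in the following form \cite[Theorem 2.1]{JLR}.

\begin{fact}\label{chernoff}
If $Z$ is binomial with mean $\mu$, then $\Pr{Z\le\mu/2}\le \exp(-\mu/8)$.
\end{fact}

\section{Proof of Theorem \ref{th1}}\label{main}

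We consider arrays with $n$ rows, in which the entries of row $v$ belong to $X_v$. An array is {\em random} if its entries are independent and each is uniform in its class. A {\em transversal} $\tau$ selects one position $\tau(v)$ in each row $v$. It is {\em perfect} if the entries in these positions form a member of $\cF$. Put
\[
d=4\cdot9^k.
\]

\subsection{One round}

\begin{lemma}\label{one}
Fix $M\in\cF$. Form an $n\times d$ array whose first column is $M$ and whose other $d-1$ columns are random, and let $\tau$ be a uniformly random perfect transversal of it. Then
\[
\Pr{\tau(v)=1}\le\tfrac12\qquad\text{for every }v\in[n].
\]
\end{lemma}

\begin{proof}
The first column is perfect, so $\tau$ is well defined. The probability $q=\Pr{\tau(v)=1}$ depends on neither $M$ nor $v$. Indeed, applying the permutation of Lemma \ref{props}(c) to all the entries, and reordering the rows to match, turns the experiment for $M,v$ into the experiment for $M',v'$.

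Now let the first column be random too. Choose $\tau$ uniformly from the perfect transversals if there are any, and uniformly from all of $[d]^n$ otherwise. Permuting the positions within each row preserves the law of the array, and the rule for choosing $\tau$ commutes with such permutations. They therefore preserve the law of $\tau$. Since they act transitively on $[d]^n$, it follows that $\tau$ is uniform on $[d]^n$. Hence $S=|\{v:\tau(v)=1\}|$ has distribution $\Bin(n,1/d)$, and
\[
\E{d^S}=(2-1/d)^n\le 2^n.
\]

Let $\cP$ be the event that the first column is perfect. Lemma \ref{props}(b) gives $\Pr{\cP}\ge3^{-kn}$. Given that the first column is any particular member of $\cF$, we are in the experiment of the lemma, so $\E{S\mid\cP}=qn$. By Jensen's inequality,
\[
d^{\,qn}\le\E{d^S\mid\cP}\le\frac{\E{d^S}}{\Pr{\cP}}\le(2\cdot3^k)^n=d^{\,n/2}.
\]
Thus $q\le1/2$.
\end{proof}

\subsection{Many rounds}

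\begin{lemma}\label{many}
For every integer $L\ge1$, a random array with $(d-1)L$ columns has a perfect transversal with probability at least $1-n2^{-L}$.
\end{lemma}

\begin{proof}
Split the array into blocks $B_1,\ldots,B_L$ of $d-1$ columns each, and fix any $M_0\in\cF$. For $t=1,\ldots,L$, place $M_{t-1}$ as a first column in front of $B_t$. Choose a uniformly random perfect transversal $\tau_t$ of this $n\times d$ array, and let $M_t\in\cF$ be the set of entries that it selects.

The block $B_t$ is independent of the earlier rounds. So by Lemma \ref{one}, whatever happened in those rounds, $\tau_t(v)=1$ has conditional probability at most $1/2$. Hence, for each $v$,
\[
\Pr{\tau_1(v)=\cdots=\tau_L(v)=1}\le2^{-L}.
\]
With probability at least $1-n2^{-L}$ this happens for no $v$. Then the entry of $M_0$ has been replaced in every row, and all the elements of $M_L$ come from the blocks.
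\end{proof}

\subsection{From repeated edges to distinct edges}

Let $m\le|E|$. Let $R$ be the set obtained from $m$ independent uniform draws from $X=E\times C$. Let $H$ consist of $m$ distinct random edges of $E$ with independent uniform colors, so that $H$ is $HP^{(n)}_{n,m,k}$. Say that a subset of $X$ {\em fails} if it contains no member of $\cF$.

\begin{lemma}\label{distinct}
$\Pr{H\text{ fails}}\le\Pr{R\text{ fails}}$.
\end{lemma}

\begin{proof}
For a partition $\pi$ of $[m]$, define $H_\pi\subseteq X$ as follows. Give distinct random edges to the parts of $\pi$ and independent uniform colors to the indices $i\in[m]$, and pair the color of each index with the edge of its part. Conditional on the partition $\pi$ that records which draws share an edge, $R$ is distributed as $H_\pi$. The partition into singletons gives $H$. So it is enough to show that breaking one part, of size $b$ say, into singletons cannot make failure more likely.

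Condition on the set $Y$ of colored edges supplied by the other parts. We may assume that $Y$ fails. For an edge $e$ not used by $Y$, let $z(e)$ be the proportion of colors $c$ for which $Y\cup\{(e,c)\}$ fails. Let $e_1,\ldots,e_b$ be distinct random edges not used by $Y$.

Before the part is broken, its $b$ colors are all placed on $e_1$. A member of $\cF$ can use at most one of them, so the probability of failure is exactly $\E{z(e_1)^b}$. Afterwards, the colors are placed on $e_1,\ldots,e_b$, and failure requires that each new colored edge fails when it alone is added to $Y$. By the AM--GM inequality, this has probability
\[
\E{z(e_1)\cdots z(e_b)}\le\E{\frac{z(e_1)^b+\cdots+z(e_b)^b}{b}}=\E{z(e_1)^b}.\qedhere
\]
\end{proof}

Now let $n$ be large and $m\ge Kn\log n=6dn\log n$. Put $L=\lceil2\log_2n\rceil\le3\log n$. The number of draws of $R$ that land in a given class is binomial with mean $m/n\ge2dL$. By Fact \ref{chernoff}, the probability that some class receives fewer than $dL$ draws is at most $n\exp(-m/(8n))\le1/n$.

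Condition on the class of every draw, and suppose that each class receives at least $dL$ of them. The first $(d-1)L$ draws in each class form the rows of a random array. So Lemmas \ref{distinct} and \ref{many} give
\begin{equation}\label{final}
\Pr{H\text{ fails}}\le\Pr{R\text{ fails}}\le\frac1n+n2^{-L}\le\frac2n,
\end{equation}
which proves Theorem \ref{th1}.\qed

\section{Proof of Theorem \ref{th2}}\label{Ham}

The proof of \eqref{final} used only that $X=E\times C$ is partitioned into $n$ classes of equal size, and that $\cF$ has the three properties in Lemma \ref{props}.

Let $E$ now be the edge set of $K_n$, and let $C=[n]\times\{+,-\}$. An element of $C$ gives an edge both a color and a direction, where $+$ means from the smaller end to the larger. Thus $X=E\times C$ is the set of colored arcs on $[n]$. Let $X_v$ consist of the $n(n-1)$ colored arcs that leave $v$, and let $\cF$ be the family of directed rainbow Hamilton cycles.

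Property (a) holds for $n\ge3$. Property (b) holds with $k=2$ for large $n$, since
\[
\frac{|\cF|}{|X_1|\cdots|X_n|}=\frac{(n-1)!\,n!}{(n(n-1))^n}\ge\frac1n\left(\frac{n!}{n^n}\right)^2\ge\frac{\exp(-2n)}{n}\ge3^{-2n}.
\]
For (c), walk around $M$ from $v$ and around $M'$ from $v'$. Send the $i$th vertex and the $i$th color of the first walk to the $i$th vertex and the $i$th color of the second. The induced permutation of the colored arcs is as required.

So \eqref{final} holds for $m\ge24\cdot9^2\,n\log n$. Once the directions are forgotten, $H$ is $G^{(n)}_{n,m}$ and every member of $\cF$ is a rainbow Hamilton cycle. This proves Theorem \ref{th2}.\qed

\end{document}
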